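# Norm-square localization for Hamiltonian loop group spaces by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Loizides–Song norm-square localization formula, in both its Atiyah–Patodi–Singer (APS) form and its transversally elliptic form. One elementary Hilbert space lemma compares a Dirac operator directly with an operator of order zero. Applied on the whole manifold, it localizes the index of the undeformed operator. Applied on a compact domain, it computes the APS index.

## 1. Introduction

Let $G$ be a compact connected Lie group with maximal torus $T$. Loizides and Song [LS1] quantize a proper Hamiltonian $LG$-space by the $T$-equivariant $L^2$-index of a Dirac-type operator $\mathscr D$ on a non-compact, finite-dimensional transversal $\mathcal Y$. The main theorem of [LS2] writes this index as a sum of local terms, in two ways. It is the loop group analogue of formulas of Paradan [P] and Ma–Zhang [MZ].

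**Previous proofs.** The proof in [LS2] has five stages:

1. Deform $\mathscr D$ as in Tian–Zhang [TZ], and show that the index does not change.
2. Cut $\mathcal Y$ with a splitting theorem, and show that the APS indices stabilize.
3. Prove a vanishing theorem for the exterior boundary problem.
4. Attach a cylinder to each piece and repeat these steps, reaching an operator of Braverman's type [Br].
5. Use weighted decay estimates and another homotopy to reach a transversally elliptic operator.

Paradan's abelian localization is then quoted to pass to fixed point sets.

Later, Loizides [L] proved a formula of the transversally elliptic type, with more general coefficients, by a Bismut–Lebeau analysis of resolvents. Loizides, Rodsphon and Song [LRS] derived Braverman's index theorem from a KK-product factorization and Kasparov's transversal index theorem.

**What is new.** The theorem is that of [LS2], in the same generality. The proof is new and uses none of the five stages, no resolvent asymptotics and no KK-theory. We write down an order zero operator $P_\beta$ whose index is, by definition, that of the local symbol. One inequality identifies $\operatorname{ind}\mathscr D$ with $\sum_\beta\operatorname{ind}P_\beta$. A second identifies each APS index with $\operatorname{ind}P_\beta$. We also prove the Fredholm property of $\mathscr D$, which [LS2] takes from [LS1].

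We use no result of [LS1, LS2, Br, MZ, L, LRS]. Besides textbook analysis, the proof of the formula quotes three facts, stated below as (Q1)–(Q3). The proof in [LS2] also relies on all three.

The commutator (6) is that of [TZ], and its growth in this setting was observed in [LS2]. Operators resembling $P_\beta$ appear in [A] and [Br, §14].

## 2. Setting and statement

We recall the data of [LS2, §§3–5]. Let $\Lambda\subset\mathfrak t$ be the integral lattice, and identify $\mathfrak t$ with $\mathfrak t^*$ by the chosen inner product. For $\zeta\in\mathfrak t$, put $\zeta_{\mathcal Y}(y)=\frac{d}{dr}\big|_0\exp(-r\zeta)y$, and let $\mathcal Y^\zeta$ be its zero set.

A subscript $\lambda$ denotes a weight space, or the multiplicity of the weight $\lambda$. The index of an odd self-adjoint operator is the graded dimension of its kernel. We write $\{a,b\}=ab+ba$.

**The manifold.** The transversal $\mathcal Y$ is a complete even-dimensional Riemannian manifold with an isometric action of $T\times\Lambda$, where $\Lambda$ acts freely and properly. It is the union of a closed invariant set $\mathcal Y_0$, with $\mathcal Y_0/\Lambda$ compact, and a cylindrical end $\mathcal Q\times[1,\infty)$ with coordinate $x$. There is a smooth $T$-invariant map $\phi:\mathcal Y\to\mathfrak t$ such that:

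- (a) $\phi(\eta y)=\phi(y)+\eta$ for $\eta\in\Lambda$;
- (b) $\langle\phi,\zeta\rangle$ is locally constant on $\mathcal Y^\zeta$;
- (c) $d\phi$ is bounded, and $\phi(q,x)-\phi(q,1)$ is bounded on the end.

Property (b) holds because $\phi$ is a moment map. Property (c) holds because, modulo $\Lambda$, the end is a stretched collar in a compact manifold, and $d\phi$ extends smoothly past the collar.

**The operator.** Let $S$ be a graded spinor module, equivariant for a central extension $T\ltimes\widehat\Lambda$ in which
$$\hat\eta\,g\,\hat\eta^{-1}g^{-1}=g^{-\kappa\eta}\qquad(g\in T,\ \eta\in\Lambda).\tag{1}$$
Here $\kappa:\mathfrak t\to\mathfrak t^*$ is integral and positive definite. Let $E$ be a graded $T\times\Lambda$-equivariant Hermitian bundle. Let $\theta$ be an invariant odd self-adjoint endomorphism of $E$, with $\theta^2=1$ on the end.

Let $D$ be the Dirac operator on $\mathcal E=E\widehat\otimes S$ defined by invariant connections. Our conventions are that $c(\xi)^2=-|\xi|^2$ and that $D$ has symbol $ic(\xi)$. Note that $\theta$ anticommutes with $c(\xi)$. As in [LS2], the metrics, actions, connections and $\theta$ are of product form on the end.

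Let $f\ge1$ be smooth, equal to $1$ on $\mathcal Y_0$, and a function of $x$ on the end, with $f\to\infty$ and $f'/f^2\to0$. By (a), the function $f+|\phi|$ is proper.

Let $\chi:[0,\infty)\to(0,\infty)$ be smooth and bounded, with $r\chi(r^2)$ and $r\chi'(r)$ bounded and $r\chi(r)\to\infty$. Put $v=\chi(|\phi|^2)\phi$, and let $v_{\mathcal Y}$ be the vector field $y\mapsto v(y)_{\mathcal Y}(y)$. Define
$$\mathscr D=D+f\theta,\qquad \mathscr D_t=D+\Psi_t,\qquad \Psi_t=(1+t)f\theta-it\,c(v_{\mathcal Y}).$$

**The APS terms.** The zero set of $v_{\mathcal Y}$ is the union of the sets $Z_\beta=\mathcal Y^\beta\cap\phi^{-1}(\beta)$. The set $\mathcal B=\{\beta\in\mathfrak t:Z_\beta\neq\emptyset\}$ is discrete (see the appendix). Choose pairwise disjoint compact $T$-invariant domains $U_\beta$ with smooth boundary, such that $Z_\beta\cap\mathcal Y_0\subset\mathring U_\beta$.

Let $N=\partial U_\beta$ have inward unit normal $n$, mean curvature $h$ and local orthonormal frame $e_j$. Put
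$$D_N=\sum_jc(e_j)\nabla_{e_j}+\tfrac{\dim N}{2}h\,c(n),\qquad A_t=-c(n)(D_N+\Psi_t).$$
The curvature term makes $D_N$ anticommute with $c(n)$; see [BB2, Appendix A]. The endomorphism $\Psi_t$ also anticommutes with $c(n)$, because $v_{\mathcal Y}$ is tangent to $N$. The operator $A_t$ is even, self-adjoint and elliptic. It is the boundary operator of [LS2, §5.1].

Let $\mathscr D_{t,\beta}$ be $\mathscr D_t$ acting on those $s\in H^1(U_\beta,\mathcal E)$ for which $s|_N$ lies in the negative spectral subspace of $A_t$. Define, weight by weight,
$$\operatorname{ind}_{\mathrm{APS},\beta}(\mathscr D,v)=\lim_{t\to\infty}\operatorname{ind}\mathscr D_{t,\beta}^+ .$$

**The fixed point terms.** Let $\nu_\beta$ be the normal bundle of $V_\beta=\mathring U_\beta\cap\mathcal Y^\beta$. Give it the complex structure whose weights are positive on $\beta$. Write $S|_{V_\beta}=S_\beta\widehat\otimes\wedge\bar\nu_\beta$, and let $c_\beta$ be the Clifford action on $S_\beta$. Define a symbol on $V_\beta$, acting on $E\widehat\otimes S_\beta$, by
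$$\sigma_{\beta,\theta}(\xi)=\theta+ic_\beta(\xi-v_{\mathcal Y}).$$

**Theorem** (Loizides–Song). *The operator $\mathscr D$ is Fredholm on each weight space. For each $\beta$ the limit above exists and equals $\operatorname{ind}(\sigma_{\beta,\theta}\otimes\operatorname{Sym}\nu_\beta)$. In $R^{-\infty}(T)$,*
$$\operatorname{ind}\mathscr D=\sum_{\beta\in\mathcal B}\operatorname{ind}_{\mathrm{APS},\beta}(\mathscr D,v)=\sum_{\beta\in\mathcal B}\operatorname{ind}(\sigma_{\beta,\theta}\otimes\operatorname{Sym}\nu_\beta),$$
*and each weight occurs in only finitely many terms.*

From now on we fix a weight $\lambda$. Constants may depend on it.

## 3. Two Hilbert space lemmas

The first lemma is an elementary relative of the positivity criteria for Kasparov products [CS, K, vdD]. Its proof uses a bordered matrix, as in a Grushin problem.

**Lemma 1.** *Let $\mathsf D$ and $P$ be odd self-adjoint operators on a graded Hilbert space $H$, where $\mathsf D$ has compact resolvent and $P$ is bounded. Let $\Pi$ be an even orthogonal projection commuting with $P$, such that $P_0=P|_{\Pi H}$ is Fredholm. Suppose that, for some $C\geq0$,*
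$$\operatorname{Re}(\mathsf Ds,Ps)\ge\|s\|^2-C\|\Pi s\|^2\qquad(s\in\operatorname{dom}\mathsf D).$$
*Then $\operatorname{ind}\mathsf D=\operatorname{ind}P_0$.*

*Proof.* Let $\iota:K\to H$ be the inclusion of $K=\ker P_0$. Since $P_0$ is Fredholm, there is $m>0$ with $m\|Ps\|^2\ge C\|\Pi s\|^2$ for all $s\perp K$. Let $K^{\mathrm{op}}$ be $K$ with the opposite grading, and consider
$$\begin{pmatrix}\mathsf D+mP&\iota\\ \iota^*&0\end{pmatrix}\quad\text{on }H\oplus K^{\mathrm{op}}.$$
This is a bounded odd perturbation of $\mathsf D\oplus0$, which has compact resolvent. Its index is therefore $\operatorname{ind}\mathsf D-\operatorname{ind}P_0$.

If $(s,k)$ is in its kernel, then $s\perp K$ and $\mathsf Ds+mPs+k=0$. Pair this equation with $Ps$. Since $(k,Ps)=(Pk,s)=0$, we get
$$0=\operatorname{Re}(\mathsf Ds,Ps)+m\|Ps\|^2\ge\|s\|^2.$$
So $s=0$, and then $k=0$. Hence the index is zero. ∎

The second lemma is Lyapunov's classical stability argument; compare [OS].

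**Lemma 2.** *Let $A$ be self-adjoint with compact resolvent, and let $B$ be bounded and self-adjoint. Suppose that $\operatorname{Re}(Au,Bu)>0$ for every non-zero finite sum $u$ of eigenvectors of $A$. Then $A$ is invertible, and $(Bu,u)\le0$ on the negative spectral subspace of $A$.*

*Proof.* The hypothesis gives $\ker A=0$. Let $u$ be a finite sum of eigenvectors with negative eigenvalues, and put $u_r=e^{rA}u$. The function $(Bu_r,u_r)$ has derivative $2\operatorname{Re}(Au_r,Bu_r)\ge0$, and it tends to $0$ as $r\to\infty$. So $(Bu,u)\le0$. Such $u$ are dense in the negative spectral subspace. ∎

## 4. The local operators

Put
$$\psi=\theta-ic(v_{\mathcal Y}),\qquad\text{so that}\qquad\psi^2=\theta^2+|v_{\mathcal Y}|^2.$$
This endomorphism is odd, self-adjoint and bounded. The closed set $\Sigma$ where it is not invertible lies in $\bigcup_\beta Z_\beta\cap\mathcal Y_0$, and hence in $\bigcup_\beta\mathring U_\beta$. In particular $\psi$ is invertible near each $\partial U_\beta$.

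Let $T_T^*$ denote the space of covectors that annihilate the $T$-orbits. A symbol is *transversally elliptic* if its restriction to $T_T^*$ is invertible outside a compact set. We use the definition of its index.

> **(Q1)** (Atiyah [A, Lectures 2–3]; see also [PV, §3].) On a closed $T$-manifold, consider an invariant classical pseudodifferential operator of order zero whose principal symbol is invertible on $T_T^*\setminus0$. It is Fredholm on each weight space of $L^2$, and its index depends only on its symbol class in $K_T(T_T^*)$. On an open manifold, the index of a transversally elliptic symbol is defined by extending the symbol by the identity to a closed manifold. It is invariant under homotopy, and under restriction to an invariant open set over which all the singular points in $T_T^*$ lie.

Since $v_{\mathcal Y}$ is tangent to the orbits, for $\xi\in T_T^*$ and $a\in\mathbb R$ we have
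$$(\psi+ia\,c(\xi))^2=\psi^2+a^2|\xi|^2.\tag{2}$$
So $\tilde\sigma_\beta(\xi)=\psi+ic(\xi)$ is transversally elliptic on $\mathring U_\beta$.

Choose a real invariant $\rho\in C_c^\infty(\mathring U_\beta)$ equal to $1$ near $\Sigma\cap U_\beta$. Let $F_\beta$ be a classical pseudodifferential operator of order zero with principal symbol $i\rho^2c(\xi)/|\xi|$, whose kernel has compact support in $\mathring U_\beta\times\mathring U_\beta$. By averaging, we take it odd, self-adjoint and invariant. Define
$$P_\beta=\psi+F_\beta\quad\text{on }L^2(U_\beta,\mathcal E).$$

**Lemma 3.** *The operator $(P_\beta)_\lambda$ is Fredholm, with index $(\operatorname{ind}\tilde\sigma_\beta)_\lambda$. For each $t$ there is a constant $C$ such that*
$$\operatorname{Re}(\mathscr D_ts,F_\beta s)\ge-C\|s\|_{U_\beta}^2\qquad(s\in H^1(U_\beta,\mathcal E)).\tag{3}$$

*Proof.* Near $\partial U_\beta$, the operator $P_\beta^+$ is the bundle isomorphism $\psi^+$. Extend $\mathcal E^+$ and $\mathcal E^-$ to the double of $U_\beta$ by putting $\mathcal E^+$ on the second half, glued by $1$ and by $\psi^+$ respectively. Extend $P_\beta^+$ by the identity there. On $L^2$ this only adds an invertible direct summand.

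By (2), the extended operator satisfies the hypothesis of (Q1). Its symbol class is the extension by the identity of $\psi+ia\,c(\xi)$, where $a=\rho^2/\max(1,|\xi|)$. Deform $a$ linearly to $1$. By (2), the singular set in $T_T^*$ remains $\Sigma\cap U_\beta$, inside the zero section. This proves the first claim.

The operator $\{\mathscr D_t,F_\beta\}$ has order one and principal symbol $2\rho^2|\xi|$. So it equals $R^*R$ plus an operator bounded on $L^2(U_\beta,\mathcal E)$, where $R$ is compactly supported in $\mathring U_\beta$ with principal symbol $\rho\sqrt{2|\xi|}$. Since $F_\beta s$ vanishes near the boundary, $2\operatorname{Re}(\mathscr D_ts,F_\beta s)=(\{\mathscr D_t,F_\beta\}s,s)$. This gives (3). ∎

## 5. The global index

**Proposition 4.** *The operator $\mathscr D_\lambda$ has compact resolvent. Only finitely many of the numbers $(\operatorname{ind}\tilde\sigma_\beta)_\lambda$ are non-zero, and their sum is $\operatorname{ind}\mathscr D_\lambda$.*

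*Proof.* Since $\mathcal Y$ is complete, $\mathscr D$ is essentially self-adjoint on compactly supported smooth sections. It therefore suffices to prove estimates for such sections $s$ of weight $\lambda$.

We write $O(1)$ for a bounded bundle endomorphism. Every $\Lambda$-invariant tensor of product form on the end is bounded. This applies to the curvatures, $\nabla\theta$, $\zeta_{\mathcal Y}$ and $\nabla\zeta_{\mathcal Y}$. By (c) and the conditions on $\chi$, both $v$ and $dv$ are bounded. Hence so is $\nabla v_{\mathcal Y}$.

Let $\mathcal L_\zeta$ be the infinitesimal action on sections, and define an endomorphism $\mu(\zeta)$ by $\nabla_{\zeta_{\mathcal Y}}=\mathcal L_\zeta-2\pi i\mu(\zeta)$. By (1),
$$\hat\eta^{-1}\mu(\zeta)\hat\eta=\mu(\zeta)+\langle\kappa\eta,\zeta\rangle.$$
By (a), the difference $\mu(\zeta)-\langle\kappa\phi,\zeta\rangle$ is thus $\Lambda$-invariant. It is bounded by (c), because $\mu$ is independent of $x$ on the end. Since $\mathcal L_\zeta s=2\pi i\langle\lambda,\zeta\rangle s$, we obtain
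$$\nabla_{\zeta_{\mathcal Y}}s=\big(-2\pi i\langle\kappa\phi,\zeta\rangle+O(1)\big)s,\tag{4}$$
uniformly for $\zeta$ in a bounded set.

*Compact resolvent.* Letting $\zeta$ run over a basis in (4) gives $|\phi||s|\le C(|\nabla s|+|s|)$. We have $f^2\theta^2\ge f^2-1$, so the Lichnerowicz formula and the growth conditions on $f$ give
$$\mathscr D^2=\nabla^*\nabla+f^2\theta^2+O(f+|df|)\ \ge\ \nabla^*\nabla+\tfrac12f^2-C.$$
Hence
$$\|\nabla s\|+\|(f+|\phi|)s\|\le C(\|\mathscr Ds\|+\|s\|).\tag{5}$$
Since $f+|\phi|$ is proper, Rellich's lemma and (5) show that $\mathscr D_\lambda$ has compact resolvent.

*Positivity.* The Clifford relations give
$$\{D,\psi\}=2i\nabla_{v_{\mathcal Y}}+O(1).\tag{6}$$
By (4), on sections of weight $\lambda$ the operator $\{\mathscr D,\psi\}$ is therefore the bundle endomorphism
$$2f\theta^2+4\pi\,\chi(|\phi|^2)\langle\kappa\phi,\phi\rangle+O(1).$$
The first term is at least $2(f-1)$. The second is non-negative and tends to $+\infty$ with $|\phi|$. So the whole endomorphism is at least $2$ outside some compact invariant set $L$, and
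$$\operatorname{Re}(\mathscr Ds,\psi s)\ge\|s\|^2-C\|s\|_L^2.\tag{7}$$

*Comparison.* Let $I\subset\mathcal B$ be any finite set such that the $\mathring U_\beta$ with $\beta\in I$ cover the compact set $\Sigma\cap L$. On $H=L^2(\mathcal Y,\mathcal E)_\lambda$ put
$$P=\psi+\sum_{\beta\in I}F_\beta.$$
Let $\Pi$ be multiplication by the indicator function of $L\cup\bigcup_{\beta\in I}U_\beta$. It commutes with $P$.

The restriction $P|_{\Pi H}$ is the direct sum of the operators $(P_\beta)_\lambda$, for $\beta\in I$, and of multiplication by $\psi$ over $L\setminus\bigcup_{I}\mathring U_\beta$. The last summand is invertible, since that set is compact and misses $\Sigma$. Adding (7) and the inequalities (3) with $t=0$ gives the hypothesis of Lemma 1. Therefore
$$\operatorname{ind}\mathscr D_\lambda=\sum_{\beta\in I}(\operatorname{ind}\tilde\sigma_\beta)_\lambda .$$
Any further $\beta$ may be added to $I$, so all the other terms vanish. ∎

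## 6. The APS index

We use one standard property of the APS boundary condition.

> **(Q2)** (Bär–Ballmann [BB1, BB2].) The operator $\mathscr D_{t,\beta}$ is closed, and its graph norm is equivalent to the $H^1$-norm. Since $A_t$ anticommutes with $c(n)$, its adjoint is $\mathscr D_t$ acting on the $H^1$-sections whose boundary values lie in the non-positive spectral subspace of $A_t$.

**Proposition 5.** *For all sufficiently large $t$, we have $(\operatorname{ind}\mathscr D^+_{t,\beta})_\lambda=(\operatorname{ind}\tilde\sigma_\beta)_\lambda$.*

*Proof.* On $N=\partial U_\beta$ put $B=-c(n)\psi$. The operators $D_N$, $\Psi_t$ and $\psi$ all anticommute with $c(n)$. So $B$ is self-adjoint, and
$$\{A_t,B\}=\{D_N+\Psi_t,\psi\}=\{D_N,\psi\}+2(1+t)f\theta^2+2t|v_{\mathcal Y}|^2 .$$
As in (6), $\{D_N,\psi\}=2i\nabla_{v_{\mathcal Y}}+O(1)$. By (4) and the compactness of $N$, this is bounded on sections of weight $\lambda$. On such sections, for $t\geq0$,
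$$\{A_t,B\}\ge2t\psi^2-C,$$
with $C$ independent of $t$. Since $\psi$ is invertible on $N$, the right side is positive for large $t$. Fix such a $t$, and apply Lemma 2 on $L^2(N,\mathcal E)_\lambda$.

First, $(A_t)_\lambda$ is invertible. By (Q2) and Rellich's lemma, $(\mathscr D_{t,\beta})_\lambda$ is then self-adjoint with compact resolvent. Second, $(Bs,s)_N\le0$ for every $s$ in its domain.

For smooth $s$ of weight $\lambda$, Green's formula reads
$$2\operatorname{Re}(\mathscr D_ts,\psi s)_{U_\beta}=(\{\mathscr D_t,\psi\}s,s)_{U_\beta}-(Bs,s)_N.$$
By (4) and (6), $\{\mathscr D_t,\psi\}$ acts here as a bundle endomorphism, which is bounded on the compact set $U_\beta$. So the identity extends to $H^1(U_\beta,\mathcal E)_\lambda$ by density. Together with (3), it gives
$$\operatorname{Re}(\mathscr D_ts,P_\beta s)\ge-C_t\|s\|^2\qquad\big(s\in\operatorname{dom}(\mathscr D_{t,\beta})_\lambda\big).$$
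Now apply Lemma 1 with $\Pi=1$, and then Lemma 3. ∎

## 7. Passing to the fixed point set

It remains to rewrite $\operatorname{ind}\tilde\sigma_\beta$. In [LS2] this step is quoted from [P]. We include the reduction to its linear model, which follows from Atiyah's multiplicative property and his index computation on a vector space [A].

> **(Q3)** (Paradan–Vergne [PV, (6.18)–(6.20)].) Let $\nu\to V$ be a $T$-equivariant Hermitian bundle. Suppose that $\beta$ acts trivially on $V$, and that the weights of $\nu$ are positive on $\beta$. Use an invariant connection to split covectors on $\nu$ into horizontal and vertical parts $(\xi',\xi'')$. Let $\sigma$ be a transversally elliptic symbol on $V$, and let $c$ be the Clifford action on $\wedge\bar\nu$. Then
> $$\sigma(\xi')\widehat\otimes1+1\widehat\otimes\, ic(\xi''-\beta_\nu)$$
> is transversally elliptic on $\nu$. Its index is $\operatorname{ind}(\sigma\otimes\operatorname{Sym}\nu)=\sum_{k\ge0}\operatorname{ind}(\sigma\otimes\operatorname{Sym}^k\nu)$.

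**Proposition 6.** $\operatorname{ind}\tilde\sigma_\beta=\operatorname{ind}(\sigma_{\beta,\theta}\otimes\operatorname{Sym}\nu_\beta)$.

*Proof.* The compact set $\Sigma\cap U_\beta$ lies in $V_\beta$, and $\phi=\beta$ on it. By (Q1) we may replace $V_\beta$ by a small relatively compact invariant neighbourhood $V$ of this set. We may also replace $\mathring U_\beta$ by a thin tube $O$ over $V$, viewed as a disc bundle in $\pi:\nu_\beta\to V$.

An invariant connection gives $TO=\pi^*(TV\oplus\nu_\beta)$, and hence a second metric on $O$, equal to the first along $V$. Deform the first metric linearly to the second, transporting the Clifford action by the canonical isometries. The class of $\tilde\sigma_\beta$ does not change, since (2) holds for every invariant metric.

Since $O$ retracts to $V$, we can now identify $E$ and the Clifford module $S$ with the pullbacks of their restrictions to $V$. The symbol $\tilde\sigma_\beta$ and the symbol of (Q3), for $\sigma=\sigma_{\beta,\theta}$, become
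$$\theta+ic(\xi-v_{\mathcal Y})\qquad\text{and}\qquad\pi^*\theta+ic(\xi-w).$$
Here $w$ is $\beta_{\mathcal Y}$ plus the horizontal lift of $v_{\mathcal Y}|_V$.

At $z\in O$, the vector $\beta_{\mathcal Y}$ is vertical, with length comparable to $|z|$. The vertical part of $\zeta_{\mathcal Y}$ is bilinear in $(\zeta,z)$. So
$$\langle\zeta_{\mathcal Y},\beta_{\mathcal Y}\rangle\ge(1-C|\zeta-\beta|)\,|\beta_{\mathcal Y}|^2.$$
Shrink $V$ and $O$ until $C|\phi-\beta|<1$ on $O$. Then both $v_{\mathcal Y}$ and $w$ pair positively with $\beta_{\mathcal Y}$ on $O\setminus V$, whereas every $\xi\in T_T^*O$ annihilates $\beta_{\mathcal Y}$.

The straight-line homotopy between the two symbols is therefore invertible on $T_T^*$ over $O\setminus V$. Over $V$ it is constant. The claim follows from (Q3). ∎

Propositions 4, 5 and 6 together prove the Theorem.

## Appendix. The index set

In [LS2] the set $\mathcal B$ is described as infinite and discrete. For completeness we check this description. Discreteness is needed only to choose the $U_\beta$, and infinitude is not needed.

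**Bounded subsets of $\mathcal B$ are finite.** Let $y\in Z_\beta$ have stabilizer algebra $\mathfrak h\subset\mathfrak t$. Then $\beta=\operatorname{pr}_{\mathfrak h}\phi(y)$. By (b), this depends only on $\mathfrak h$ and on the component of $\mathcal Y^{\mathfrak h}$ containing $y$. Suppose $|\beta|\le r$. By (c), sliding $y$ down the end moves it into the compact set $\mathcal Y_0\cap\{|\phi|\le r+C\}$, without changing $\mathfrak h$ or the component. By the slice theorem, only finitely many such pairs occur on a compact set.

**The set $\mathcal B$ is infinite if $G$ is non-abelian and the loop group space $\mathcal M$ is non-empty.** For a torus it can be finite: the cylinder $\mathcal Y=S^1\times\mathbb R$ has $\mathcal B=\{0\}$.

Let $\Phi:M\to G$ be the compact quasi-Hamiltonian space associated with $\mathcal M$. We may assume that $M$ is connected. In the left trivialization, $d\Phi_m$ has image $\mathfrak g_m^\perp$ [AMM, §4]. The transversal contains $\mathcal X=\{(m,a)\in M\times\mathfrak t:\Phi(m)=\exp a\}$, on which $\phi(m,a)=a$.

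Choose $\mathfrak h\subset\mathfrak t$ of maximal dimension with $M^{\mathfrak h}\ne\emptyset$. It is the Lie algebra of a subtorus. Let $G'$ be its centralizer, so that $\Phi(M^{\mathfrak h})\subset G'$. By maximality, $\mathfrak g'_m=\mathfrak h$ for all $m\in M^{\mathfrak h}$. Taking $\mathfrak h$-invariants gives $d\Phi(T_mM^{\mathfrak h})=\mathfrak g'\cap\mathfrak h^\perp$. So left-invariant vector fields in these directions lift to the compact manifold $M^{\mathfrak h}$.

Conjugating $\Phi(m)$ into $T$ by $G'$ and then following such a lift, we find $m\in M^{\mathfrak h}$ with $\Phi(m)=\exp b$ and $b\in\mathfrak h$. Hence $b+(\Lambda\cap\mathfrak h)\subset\mathcal B$. This is an infinite set unless $\mathfrak h=0$.

If $\mathfrak h=0$, then $G$ acts locally freely and $\phi:\mathcal X\to\mathfrak t$ is a proper submersion. By the Duistermaat–Heckman theorem, the signed Liouville volume of $\phi^{-1}(a)/T$ in $\mathcal X$ is a polynomial in $a$. It is bounded by $\Lambda$-periodicity, so it is constant. With the orientation taken from a symplectic fibre over an open alcove, the constant is positive. But at $a=0$ the reduced form is pulled back from $\Phi^{-1}(e)/G$, which has smaller dimension when $G\ne T$. The volume there is zero, a contradiction.
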